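\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{rem}[lem]{Remark}
\newtheorem{eg}[lem]{Example}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\cV{\mathcal{V}}
\def\cQ{\mathcal{Q}}
\def\cI{\mathcal{I}}
\def\fuk{\mathcal{F}}
\def\one{\mathbf{1}}
\def\fb{\mathfrak{b}}
\def\spec{\mathrm{sp}}
\def\ev{\mathrm{ev}}

\title{Quantum cohomology from the Fukaya category,\\ without Hard Lefschetz}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a homologically smooth Fukaya category of a symplectic Calabi--Yau manifold determines the small quantum product, with no Hard Lefschetz hypothesis. The monodromy weight filtration is replaced by the integrality of instanton numbers. For generic symplectic classes in real dimension at most eight, this gives all genus-zero Gromov--Witten invariants, normalized by the volume. In any dimension, we recover all of them under a weakening of Hard Lefschetz. Formal examples show that, in general, the variation of Hodge structure and integrality cannot determine the four-point invariants.
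\end{abstract}

\section{Introduction}

This paper concerns Kontsevich's prediction \cite{Kon} that the rational curve counts of a Calabi--Yau manifold $X$ can be recovered from its Fukaya category. Ganatra and Sheridan \cite{GS}, completing the programme of \cite{GPS}, prove this under two hypotheses. The first is homological smoothness of the category. It implies that the cyclic open--closed map identifies the categorical and quantum variations of semi-infinite Hodge structure (VSHS). The second is the Hard Lefschetz property of $H^*(X)$. Curve counts are the coefficients of the connection in a particular frame of the VSHS, and Hard Lefschetz allows one to find this frame from the monodromy.

The second hypothesis comes from K\"ahler geometry, and many symplectic Calabi--Yau manifolds violate it. For example, in real dimension six every finitely presented fundamental group occurs \cite{FP}, so $b_1$ can be odd. Without it, the monodromy does not single out a frame, and different frames can give different numbers.

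We show that the frame can instead be chosen by an arithmetic condition. The natural frame satisfies this condition because of the multiple cover formula. Our main result says that any two frames satisfying it give the same small quantum product.

\subsection{Framings}

Let $K\subset\R$ be a subgroup, and let
$$\Lambda:=\Big\{\sum_{i\ge 0} c_iT^{\lambda_i}: c_i\in\C,\ \lambda_i\in K,\ \lambda_i\to+\infty\Big\}$$
be the Novikov field, with derivation $\theta:=T\partial_T$. We write $H_\Lambda:=H\otimes_\C\Lambda$ for a vector space $H$. The variable $u$ has degree $2$. As all our modules are graded and of finite rank, we need not distinguish $\Lambda[u]$ from $\Lambda[[u]]$.

\begin{defn}
A \emph{VSHS with multiplication} consists of:
\begin{itemize}
\item a $\Z$-graded free $\Lambda[u]$-module $\cV$ of finite rank;
\item a $\C[u]$-linear map $u\nabla:\cV\to\cV$ of degree $2$, satisfying $u\nabla(fv)=u\theta(f)v+f\,u\nabla(v)$ for $f\in\Lambda$;
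\item a graded $\Lambda$-algebra $\cQ$ acting on $\cV/u\cV$, such that the degree-$0$ part of $\cV/u\cV$ is one-dimensional and freely generates it as a $\cQ$-module.
\end{itemize}
A \emph{framing} is a graded $\C$-subspace $H\subset\cV$ such that $H\otimes_\C\Lambda[u]\to\cV$ is an isomorphism and $u\nabla(H)\subset H_\Lambda$.
\end{defn}

We will not need a polarization. A framing allows us to write
$$u\nabla=u\theta-A,$$
where $A\in\mathrm{End}(H)_\Lambda$ has degree $2$. After choosing a non-zero $\one\in H^0$, it also gives a product on $H_\Lambda\cong\cV/u\cV$, defined by $(a\cdot\one)\star y:=a\cdot y$ for $a\in\cQ$. A different choice of $\one$ rescales this product.

\begin{eg}\label{eg:quantum}
By a \emph{symplectic Calabi--Yau manifold} we mean a closed connected symplectic manifold $(X^{2n},\omega)$ with $c_1(X)=0$ in $H^2(X;\R)$. We always take $K$ to contain the periods of $\omega$. The \emph{small quantum VSHS} is
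$$\cV(X):=H^*(X;\Lambda)[u],\qquad u\nabla:=u\theta-[\omega]\star,\qquad \cQ:=QH^*(X;\Lambda).$$
Its \emph{natural framing} is $H^*(X;\C)$.
\end{eg}

\begin{defn}
An element of $\Lambda$ is \emph{arithmetic} if its coefficients lie in a finitely generated subring of $\C$, and its exponents lie in a finitely generated subgroup of $K$. It is \emph{logarithmic} if it has the form
\begin{equation}\label{eq:log}
b_0+\sum_{\lambda>0}\lambda\, b_\lambda\,\frac{T^\lambda}{1-T^\lambda},
\end{equation}
where $\sum_{\lambda\ge0}b_\lambda T^\lambda$ is an arithmetic element of $\Lambda$.

A framing $H$ is \emph{arithmetic} if, in a basis of $H$, the entries of $A$ are logarithmic and the structure constants of $\star$ are arithmetic.
\end{defn}

This condition does not depend on the basis or on $\one$.

\subsection{Main results}

\begin{thm}\label{thm:rigid}
Let $H$ and $H'$ be arithmetic framings of the same VSHS with multiplication. Then there is a graded $\C$-linear isomorphism $\psi:H\to H'$ whose $\Lambda$-linear extension satisfies
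$$\psi(\one)=\one',\qquad A'\psi=\psi A,\qquad \psi(x\star y)=\psi(x)\star'\psi(y).$$
\end{thm}

The content is that $\psi$ does not depend on $T$. The two framings need not be equal, but there is a simple criterion for this. Let $\fb\subset\mathrm{End}(H)$ be the $\C$-span of the coefficients of the series $A$. We call $H$ \emph{Lefschetz} if, for some integer $n$ and some $B\in\fb$, the maps $B^j:H^{n-j}\to H^{n+j}$ are isomorphisms for all $j\ge0$.

\begin{thm}\label{thm:unique}
An arithmetic framing which is Lefschetz is the only arithmetic framing.
\end{thm}

Theorems \ref{thm:rigid} and \ref{thm:unique} will be proved in Section \ref{sec:rigid}. The transition matrix between two framings consists of iterated integrals of logarithmic series. Reduction modulo primes shows that these integrals are linearly independent over the arithmetic series. We may therefore replace them by their constant terms in any algebraic identity with arithmetic coefficients.

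\begin{prop}\label{prop:natural}
For any symplectic Calabi--Yau manifold $X$, the natural framing of $\cV(X)$ is arithmetic.
\end{prop}

This is a reformulation of the genus-zero Gopakumar--Vafa formula of Ionel and Parker \cite{IP}; see Section \ref{sec:natural}. To state the consequence for curve counts, we define the normalized genus-zero invariants
$$N^X_\lambda(x_1,\ldots,x_m):=\Big(\int_X\omega^n\Big)^{-1}\sum_{\omega(\beta)=\lambda}\langle x_1,\ldots,x_m\rangle_{0,\beta}\qquad(\lambda>0).$$
The volume enters as it does in \cite[Section 1.5]{GS}, where it fixes the scale of the dilaton shift. We call $[\omega]$ \emph{generic} if it is injective on $H_2(X;\Z)/\text{torsion}$. In that case the sum involves at most one class modulo torsion.

\begin{thm}\label{thm:closed}
Let $X$ and $X'$ be symplectic Calabi--Yau manifolds, and suppose that $\cV(X)\cong\cV(X')$ as VSHS with multiplication. Then there is an isomorphism of graded algebras $\psi:H^*(X;\C)\to H^*(X';\C)$, sending $[\omega]$ to $[\omega']$, which also intertwines the small quantum products. In particular,
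\begin{equation}\label{eq:N}
N^{X'}_\lambda(\psi x_1,\ldots,\psi x_m)=N^X_\lambda(x_1,\ldots,x_m)
\end{equation}
for all $\lambda$ and all $m\le3$. If $\dim_\R X\le8$ and both symplectic classes are generic, then \eqref{eq:N} holds for all $m$.
\end{thm}

Theorem \ref{thm:closed} will be proved in Section \ref{sec:natural}.

\begin{rem}
The natural framing is Lefschetz if $X$ satisfies Hard Lefschetz, because $[\omega]\cup$ is the constant coefficient of $A$. It is also Lefschetz if $[\omega]\star$ satisfies Hard Lefschetz over $\Lambda$. Indeed, the product of the relevant determinants is then a polynomial on $\fb$ which does not vanish at $A\in\fb_\Lambda$.

For another instance, let $n=3$, $b_1(X)=0$ and $[\omega]$ be generic. For each $\beta$ with non-zero invariant (counted modulo torsion), $\fb$ contains the operator $H^2\to H^4$ given by $x\mapsto x(\beta)PD(\beta)$. Adding a small multiple of a finite sum of these to $[\omega]\cup$, we see that the framing is Lefschetz whenever such classes $\beta$ detect the kernel of $[\omega]\cup$ on $H^2$.
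\end{rem}

\subsection{Implications for the Fukaya category}

Let $X$ be a symplectic Calabi--Yau manifold equipped with the geometric data of \cite[Section 1.1]{GS}, with grading group $\Z$. We write $\fuk(X)$ for the $\Lambda$-linear category of bounding cochains on the small relative Fukaya category \cite[Section 1.2]{GS}. We call it \emph{smooth} if it has a non-zero homologically smooth full subcategory.

\begin{thm}\label{thm:fuk}
Suppose that $\fuk(X)$ is smooth.
\begin{enumerate}
\item If $\fuk(X')$ is smooth and Morita equivalent to $\fuk(X)$ over $\Lambda$, then the conclusions of Theorem \ref{thm:closed} hold. Explicitly, the small quantum product of $X$ is the product associated to any arithmetic framing of negative cyclic homology.
\item If the natural framing of $\cV(X)$ is Lefschetz, then the Frobenius manifold structure on big quantum cohomology can be extracted from $\fuk(X)$, in the sense of \cite[Section 1.5]{GS}.
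\end{enumerate}
\end{thm}
\begin{proof}
We use the following results of \cite{GS}, where $\fuk=\fuk(X)$:
\begin{itemize}
\item the closed--open map $QH^*(X;\Lambda)\to HH^*(\fuk)$ is an isomorphism of algebras, and the open--closed map $HH_*(\fuk)[-n]\to QH^*(X;\Lambda)$ is an isomorphism of modules (Theorems 1.6, 1.8 and 1.12);
\item the open--closed map extends to an isomorphism $HC^-_*(\fuk)[-n]\to\cV(X)$ (Theorem 1.13 and Lemma 1.14);
\item this extension intertwines the Getzler--Gauss--Manin connection with $u\theta-[\omega]\star$ (Theorem 1.16, with the bulk variables set to zero).
\end{itemize}
Thus $HC^-_*(\fuk)[-n]$, with $\cQ=HH^*(\fuk)$, is a VSHS with multiplication isomorphic to $\cV(X)$. These structures are Morita invariant \cite{Sh,GPS}, as is $n$, since $2n$ is the top degree of $HH^*(\fuk)$. The first point now follows from Theorems \ref{thm:rigid} and \ref{thm:closed} and Proposition \ref{prop:natural}.

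For the second, Theorem \ref{thm:unique} characterizes the natural framing in terms of $\fuk$. Its $\Lambda$-span is the image of the natural splitting of $\cV(X)\to\cV(X)/u\cV(X)$. The construction in \cite[Section 1.5]{GS} uses Hard Lefschetz only to characterize this splitting, so the rest of it applies unchanged.
\end{proof}

\subsection{Limitations and earlier work}

Theorem \ref{thm:fuk} falls short of removing Hard Lefschetz for all genus-zero invariants in all dimensions. We also know no example of a Calabi--Yau manifold which violates Hard Lefschetz and has a smooth Fukaya category. (Theorem \ref{thm:closed} has no categorical hypothesis.) The next result shows that our inputs alone cannot give the full statement.

\begin{prop}\label{prop:sharp}
There are pairs of graded formal Frobenius manifolds over $\Lambda$, satisfying the divisor equation and having isomorphic big polarized VSHS, of each of the following kinds:
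\begin{enumerate}
\item one satisfies the multiple cover formula \eqref{eq:AM}, and no constant linear isomorphism matches the two small quantum connections;
\item both satisfy \eqref{eq:AM}, and no constant linear isomorphism matches the two sets of four-point functions.
\end{enumerate}
\end{prop}

Proposition \ref{prop:sharp} will be proved in Section \ref{sec:sharp}. The examples are algebraic; we do not claim that they come from symplectic manifolds. A natural further input would be the relation between categorical and quantum Steenrod operations, studied in \cite{Rez}.

The dependence of a Frobenius structure on a splitting is due to Barannikov \cite{Bar}, and the role of Hard Lefschetz in fixing the splitting appears in \cite{CIT}. The link between instanton integrality and Frobenius structures in characteristic $p$ is due to Kontsevich, Schwarz and Vologodsky \cite{KSV}. Bai, Lee and Pomerleano \cite{BLP} develop it for quantum connections of threefolds. Lemma \ref{lem:exact} below is an elementary form of this link. Lemma \ref{lem:indep} is a known independence criterion for Chen's iterated integrals \cite{Chen,DDMS}, whose proof we include. The change of variables in Section \ref{sec:sharp} is the usual symplectic transformation of a prepotential; compare \cite{SVW} for its effect on integrality in the open-string setting.

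\section{Algebraic preliminaries}

\subsection{Logarithmic series}

Let $E\subset\Lambda$ be the set of arithmetic series. It is a $\C$-subalgebra. It is a field, because to invert a series we need only adjoin the inverse of its leading coefficient. It is preserved by $\theta$, because we may adjoin generators of the group of exponents to the ring of coefficients. The logarithmic series form a $\C$-subspace of $E$.

\begin{lem}\label{lem:exact}
A logarithmic series which lies in $\theta(E)$ is zero.
\end{lem}
\begin{proof}
Let $\alpha=\sum\alpha_\lambda T^\lambda$ be given by \eqref{eq:log}, and suppose that $\alpha=\theta f$ with $f=\sum f_\lambda T^\lambda\in E$. Then $\alpha_0=0$. Suppose that $\alpha_\lambda\ne0$ for some $\lambda>0$.

Choose a finitely generated group $K_0\subset K$ containing the exponents of $f$ and of $\sum b_\mu T^\mu$; note that $\lambda\in K_0$. Choose a finitely generated ring $R\subset\C$ containing $K_0$, all $f_\mu$, all $b_\mu$, and $\alpha_\lambda^{-1}$. The residue fields of $R$ at maximal ideals are finite, so some prime $p$ is not invertible in $R$.

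We have $\alpha_{p\lambda}=p\lambda f_{p\lambda}\in pR$. On the other hand, \eqref{eq:log} gives $\alpha_\nu=\sum_{d\ge1}(\nu/d)\,b_{\nu/d}$ for $\nu>0$, and hence
$$\alpha_{p\lambda}-\alpha_\lambda=\sum_{p\nmid d}\frac{p\lambda}{d}\,b_{p\lambda/d}.$$
This is a finite sum. In a non-zero term, $\mu=p\lambda/d$ lies in $K_0$ and satisfies $d\mu\in pK_0$. As $d$ is prime to $p$, it follows that $\mu\in pK_0\subset pR$. Therefore $\alpha_\lambda\in pR$, which is impossible as $\alpha_\lambda$ is a unit of $R$.
\end{proof}

\subsection{Iterated integrals}

We extend $\theta$ to $\Lambda[\log T]$ by $\theta(\log T)=1$. Its kernel is $\C$. Let $\Lambda_{\ge0}$ be the subring of series with non-negative exponents. Termwise integration shows that $\theta$ is surjective on $\Lambda_{\ge0}[\log T]$. Let
$$\ev:\Lambda_{\ge0}[\log T]\to\C$$
be the algebra homomorphism which takes the coefficient of $T^0(\log T)^0$.

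Fix $\C$-linearly independent logarithmic series $\alpha_1,\ldots,\alpha_s$. For each word $w$ in the letters $1,\ldots,s$, we define $I_w\in\Lambda_{\ge0}[\log T]$ inductively by
$$I_\emptyset=1,\qquad \theta I_{iw}=\alpha_iI_w,\qquad \ev(I_{iw})=0.$$

\begin{lem}[Cf. \cite{Chen,DDMS}]\label{lem:indep}
The elements $I_w$ are linearly independent over $E$.
\end{lem}
\begin{proof}
Suppose not. Among the non-trivial relations $\sum c_wI_w=0$, choose one which minimizes first the maximal length $\ell$ of a word occurring, and then the number of words of length $\ell$ occurring. Clearly $\ell\ge1$. We may assume that $c_{w_0}=1$ for some $w_0$ of length $\ell$. Applying $\theta$ gives
$$\sum_w\Big(\theta c_w+\sum_ic_{iw}\alpha_i\Big)I_w=0.$$
This relation involves no words longer than $\ell$, and fewer of length $\ell$, so all of its coefficients vanish. Taking $|w|=\ell$ shows that $c_w\in\C$ for such words. Taking $|w|=\ell-1$ then shows that the logarithmic series $\sum_ic_{iw}\alpha_i$ lies in $\theta(E)$. It vanishes by Lemma \ref{lem:exact}, so every $c_{iw}$ is zero. This contradicts $c_{w_0}=1$.
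\end{proof}

\begin{lem}\label{lem:spec}
The $E$-span $\cI_E$ of the $I_w$ is a subring of $\Lambda[\log T]$. There is an $E$-algebra homomorphism
$$\spec:\cI_E\to E$$
sending $I_w$ to $0$ for every non-empty word $w$.
\end{lem}
\begin{proof}
Let $\cI$ be the $\C$-span of the $I_w$. We have
$$\theta(I_{iv}I_{jw})=\alpha_i\,I_vI_{jw}+\alpha_j\,I_{iv}I_w,$$
and $\alpha_i\cI\subset\theta(\cI)$ by definition. As $\ker\theta=\C\subset\cI$, induction on $|v|+|w|$ shows that $\cI$ is a subring. By Lemma \ref{lem:indep}, multiplication is a ring isomorphism $E\otimes_\C\cI\to\cI_E$. We define $\spec:=\mathrm{id}_E\otimes\ev$.
\end{proof}

Thus $\spec$ sets $T$ to zero in the iterated integrals, while leaving arithmetic series unchanged.

\section{Arithmetic framings determine the product}\label{sec:rigid}

In this section we prove Theorems \ref{thm:rigid} and \ref{thm:unique}.

Let $H$ and $H'$ be arithmetic framings of $\cV$. The identity of $\cV$ becomes an isomorphism
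$$\sum_{k\ge0}u^k\Phi_k:H_\Lambda[u]\to H'_\Lambda[u],$$
where $\Phi_k\in\mathrm{Hom}(H,H')_\Lambda$ has degree $-2k$. We set $\Phi_k:=0$ for $k<0$, and $\Phi:=\sum_k\Phi_k$. The isomorphism intertwines $u\theta-A$ with $u\theta-A'$. Setting $u=1$, we obtain
\begin{equation}\label{eq:flat}
\theta\Phi=A'\Phi-\Phi A.
\end{equation}

Let $\alpha_1,\ldots,\alpha_s$ be a basis for the $\C$-span of the entries of $A$ and $A'$. These series are logarithmic. We write $A=\sum\alpha_iA_i$ and $A'=\sum\alpha_iA'_i$, with $A_i$ and $A'_i$ constant. Define operators of degree $2$ on $\mathrm{Hom}(H,H')$ by
$$D_i(Z):=A'_iZ-ZA_i,$$
and set $D_w:=D_{i_1}\cdots D_{i_\ell}$ for $w=i_1\ldots i_\ell$.

\begin{lem}\label{lem:transition}
There are constant maps $r_j\in\mathrm{Hom}(H,H')$ of degree $-2j$ such that
\begin{equation}\label{eq:Phi}
\Phi_k=\sum_wI_w\,D_w(r_{k+|w|})\qquad\text{for all }k\in\Z.
\end{equation}
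They satisfy $D_w(r_j)=0$ whenever $|w|>j$. Furthermore, $\spec(\Phi_0)=r_0$, and $r_0$ is invertible.
\end{lem}
\begin{proof}
Let $S:=\sum_wI_wD_w$. As each $D_i$ raises degree, the sum is finite and $S$ is unipotent. It satisfies $\theta S=\sum_i\alpha_iD_iS$. By \eqref{eq:flat}, $r:=S^{-1}\Phi$ is annihilated by $\theta$, hence constant. Let $r_j$ be its component of degree $-2j$. Taking components of $\Phi=Sr$ gives \eqref{eq:Phi}.

For $k<0$, the left side of \eqref{eq:Phi} vanishes. Lemma \ref{lem:indep} then shows that $D_w(r_{k+|w|})=0$ for each $w$, which is the second claim.

For $k=0$, we see that $\Phi_0$ has entries in $\cI_E$ and $\spec(\Phi_0)=r_0$. Exchanging $H$ and $H'$ shows that $\Phi_0^{-1}$ also has entries in $\cI_E$. Hence $\spec(\Phi_0^{-1})$ is inverse to $r_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
Lemma \ref{lem:transition} gives $D_i(r_0)=0$ for all $i$, so $A'r_0=r_0A$.

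Write $\Phi_0(\one)=c\one'$. The scalar $c$ is an entry of $\Phi_0$, so it lies in $\cI_E$. Setting $c_0:=\spec(c)$, we have $r_0(\one)=c_0\one'$, and hence $c_0\in\C^\times$.

The map $\Phi_0$ is $\cQ$-linear. If $x=a\cdot\one$, then $\Phi_0(x)=ca\cdot\one'$, and therefore
$$\Phi_0(x)\star'\Phi_0(y)=ca\cdot\Phi_0(y)=c\,\Phi_0(x\star y).$$
For $x,y\in H$, this is a system of polynomial identities in the entries of $\Phi_0$. Its coefficients are structure constants of $\star$ and $\star'$, so they lie in $E$. Applying Lemma \ref{lem:spec}, we obtain
$$r_0(x)\star'r_0(y)=c_0\,r_0(x\star y).$$
Thus $\psi:=c_0^{-1}r_0$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unique}]
Suppose that $H$ is Lefschetz, with corresponding element $B\in\fb$. Note that $B$ is a linear combination of the $A_i$. Let $Z_j:=r_0^{-1}r_j\in\mathrm{End}(H)$. As $A'_ir_0=r_0A_i$, we have $D_i(r_0Z)=r_0[A_i,Z]$ for any $Z$. Lemma \ref{lem:transition} therefore gives
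$$(\mathrm{ad}\,B)^{j+1}Z_j=0.$$
The operator $B$ is the raising operator of an $\mathfrak{sl}_2$-action on $H$, in which $H^i$ has weight $i-n$. In the induced action on $\mathrm{End}(H)$, the element $Z_j$ has weight $-2j$, and $(\mathrm{ad}\,B)^{2j}$ is injective on this weight space. For $j\ge1$ we have $j+1\le2j$, so $Z_j=0$.

Now \eqref{eq:Phi} shows that $\Phi_0=r_0$, and $\Phi_k=0$ for $k>0$. The transition matrix is constant, so $H=H'$ as subspaces of $\cV$.
\end{proof}

\section{The natural framing is arithmetic}\label{sec:natural}

In this section we prove Proposition \ref{prop:natural} and Theorem \ref{thm:closed}.

If $n\le2$, a generic compatible almost complex structure on $X$ admits no non-constant holomorphic spheres, so all invariants with $\beta\ne0$ vanish. For $n\ge3$ we use the following result, which we state only in the Calabi--Yau case.

\begin{thm}[Ionel--Parker, Theorem 9.2 of \cite{IP}]\label{thm:IP}
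Let $X$ be a symplectic Calabi--Yau manifold of real dimension at least six, and let $x_1,\ldots,x_m\in H^*(X;\Z)$. Then the numbers $n_\gamma$ defined by
\begin{equation}\label{eq:AM}
\sum_{\beta\ne0}\langle x_1,\ldots,x_m\rangle_{0,\beta}\,q^\beta=\sum_{\gamma\ne0}n_\gamma(x_1,\ldots,x_m)\sum_{d\ge1}d^{m-3}q^{d\gamma}
\end{equation}
are integers.
\end{thm}

When we say that a potential satisfies \eqref{eq:AM}, we mean that this integrality holds. By Gromov compactness and M\"obius inversion, only finitely many $n_\gamma$ below any given area are non-zero.

\begin{proof}[Proof of Proposition \ref{prop:natural}]
We work in a basis of $H^*(X;\Z)/\text{torsion}$, in which the intersection pairing is unimodular. All exponents lie in the finitely generated group $\omega(H_2(X;\Z))$. The case $m=3$ of \eqref{eq:AM} shows that the structure constants of $\star$ have integer coefficients, so they are arithmetic.

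The divisor axiom and the case $m=2$ give
\begin{align*}
\int_X([\omega]\star x)\cup y&=\int_X[\omega]\cup x\cup y+\sum_{\beta\ne0}\omega(\beta)\langle x,y\rangle_{0,\beta}\,T^{\omega(\beta)}\\
&=\int_X[\omega]\cup x\cup y+\sum_{\gamma\ne0}\omega(\gamma)\,n_\gamma(x,y)\,\frac{T^{\omega(\gamma)}}{1-T^{\omega(\gamma)}}.
\end{align*}
This has the form \eqref{eq:log}, with $b_\lambda=\sum_{\omega(\gamma)=\lambda}n_\gamma(x,y)\in\Z$ for $\lambda>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:closed}]
The isomorphism $\cV(X)\cong\cV(X')$ makes the two natural framings into framings of one VSHS with multiplication. They are arithmetic by Proposition \ref{prop:natural}, so Theorem \ref{thm:rigid} gives a map $\psi$ intertwining the quantum products. Taking constant terms shows that it intertwines the cup products. Applying $A'\psi=\psi A$ to $\one$ gives $\psi[\omega]=[\omega']$.

As $\psi$ is graded, $X$ and $X'$ have the same dimension. As $\psi[\omega]^n=[\omega']^n$, it preserves the integration functionals normalized by volume. This proves \eqref{eq:N} for $m=3$. The cases $m<3$ follow by inserting copies of $[\omega]$.

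Now suppose that $n\le4$ and both symplectic classes are generic. Fix $\lambda>0$. On each manifold there is at most one class of area $\lambda$ modulo torsion; we call these classes $\beta$ and $\beta'$. An invariant with an insertion of degree $0$ or $1$ vanishes, since forgetting that marked point lowers degree by two. For the other invariants, the dimension constraint
$$\sum_i(|x_i|-2)=2n-6\le2$$
allows at most two insertions of degree greater than $2$. By the divisor axiom, each invariant with $m>2$ is therefore a two-point invariant multiplied by numbers $a(\beta)$, with $a\in H^2$.

If all two-point invariants of area $\lambda$ vanish on $X$, then they vanish on $X'$, and both sides of \eqref{eq:N} are zero. Otherwise, choose $x,y$ with $N^X_\lambda(x,y)\ne0$. Applying \eqref{eq:N} to $(x,y)$ and to $(a,x,y)$ gives $(\psi a)(\beta')=a(\beta)$ for all $a\in H^2$. The result follows.
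\end{proof}

\section{Isomorphic VSHS with different potentials}\label{sec:sharp}

In this section we prove Proposition \ref{prop:sharp}.

We take $n=7$, and
$$H:=\C[h]/(h^8)\oplus\langle e_2,e_3,e^2,e^3\rangle,$$
where $h,e_2,e_3,e^2,e^3$ have degrees $2,6,4,8,10$ respectively. We write $e_1:=h$, $e^1:=h^6$ and $\mathrm{pt}:=h^7$. We set $e_2e^2=e_3e^3=\mathrm{pt}$, and let all other products of $e_2,e_3,e^2,e^3$ with basis elements of positive degree vanish. This is a Frobenius algebra, with $\int\mathrm{pt}=1$.

For $\tau\in H$, let $t_0,x_k,y_k,z$ denote the coefficients of $1,e_k,e^k,\mathrm{pt}$. We expand around $\tau=h\log T$, and put $q:=e^{x_1}$. Let $f(x_1,x_2,x_3)$ be a linear combination of $x_2^2$, $x_2x_3^2$ and $x_3^4$ with coefficients in $q\C[[q]]$. Subscripts on $f$ denote derivatives. Adding $f$ to the cubic potential gives the graded product
$$e_i\star e_j=e_ie_j+\sum_kf_{ijk}\,e^k,$$
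with the other products of basis elements unchanged. Define
$$J:=e^{\tau/u}+e^{t_0/u}\Big(u^{-2}\sum_kf_k\,e^k+u^{-3}\Big(\sum_kx_kf_k-2f\Big)\mathrm{pt}\Big).$$
Using $e^k\cdot e^{\tau/u}=e^{t_0/u}(e^k+u^{-1}x_k\,\mathrm{pt})$, one finds that $u\partial_a\partial_bJ=\partial_{a\star b}J$ for all $a,b\in H$. Hence $\star$ is associative. Moreover, the map $M(a):=u\partial_aJ$ carries the big quantum connection (with $u$ replaced by $-u$) to the trivial connection. Direct substitution shows that $M$ preserves the $u$-sesquilinear pairing.

\begin{lem}\label{lem:legendre}
Define $x'$ and $f'$ by
$$x'=(x_1,\ x_2+f_2(x),\ x_3),\qquad f'(x')=f(x)+\tfrac12f_2(x)^2.$$
Then the big polarized VSHS of $f$ and $f'$ are isomorphic, by a graded change of variables which fixes $T$ and the origin.
\end{lem}
\begin{proof}
We have $df'=df+f_2\,df_2=\sum_kf_k\,dx'_k$, so $f'_k(x')=f_k(x)$. Extend the change of variables by
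$$y'_k=y_k-y_2f'_{2k}(x'),\qquad z'=z-y_2y'_2,$$
leaving the remaining coordinates fixed. It is graded and fixes the origin, and it is invertible because $1+f_{22}$ is a unit.

Let $P\in\mathrm{End}(H)$ send $e^2$ to $e_2$, and the other basis elements to zero. It is self-adjoint and $P^2=0$, so $1+uP$ preserves the sesquilinear pairing. We claim that
\begin{equation}\label{eq:RJ}
(1+uP)J(\tau)=J'(\tau')+u\,y_2\,\partial_{e_2}J'(\tau').
\end{equation}
After removing the factor $e^{t_0/u}$, both sides have $e_2$-component $y_2+u^{-1}x'_2$. The $e^k$-components agree by the definition of $y'_k$. For the $\mathrm{pt}$-component, the terms in $u^{-1}$ agree by the definition of $z'$. The terms in $u^{-2}$ and $u^{-3}$ agree because
\begin{align*}
\sum_kx'_ky'_k+y_2\Big(\sum_kx'_kf'_{2k}-f'_2\Big)&=\sum_kx_ky_k,\\
\sum_kx'_kf'_k-2f'&=\sum_kx_kf_k-2f.
\end{align*}
All other terms involve only unchanged coordinates. This proves \eqref{eq:RJ}.

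The right side of \eqref{eq:RJ} is $M'(1+y_2e_2)$. Applying $u\partial_a$, we obtain $(1+uP)M=M'\Phi$, where
$$\Phi(a):=(\partial_a\tau')\star'(1+y_2e_2)+u\,(\partial_ay_2)\,e_2.$$
The map $\Phi$ has no pole in $u$, and is invertible modulo $u$. It respects connections and pairings because the constant map $1+uP$ does.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
For the first pair, take $g=-\log(1-q)$ and $f=\frac12gx_2^2$. This satisfies \eqref{eq:AM}, with $n_1(e_2,e_2)=1$. Lemma \ref{lem:legendre} gives
$$f'=\frac{g}{2(1+g)}\,(x'_2)^2.$$
At the origin, where $q=T$, the entries of $h\star$ span $\langle1,\theta g\rangle$. The entries of $h\star'$ span $\langle1,(1+g)^{-2}\theta g\rangle$. These subspaces of $\Lambda$ differ, so no constant map intertwines the two operators.

For the second pair, take $g=q/(1-q)$ and $f=gx_2x_3^2$. Then
$$f'=g\,x'_2x_3^2-\tfrac12g^2x_3^4.$$
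All non-zero invariants of $f$ and $f'$ in positive degree are integers, and have at least three insertions other than $h$. M\"obius inversion therefore shows that both satisfy \eqref{eq:AM}. The four-point functions of $f$ at the origin span the line $\C\,\theta g$. Those of $f'$ include $-12g^2$, which does not lie on this line.
\end{proof}

\begin{thebibliography}{DDMS}

\bibitem[Bar]{Bar} S. Barannikov, \emph{Quantum periods, I: Semi-infinite variations of Hodge structures}, Int. Math. Res. Not. (2001), 1243--1264.

\bibitem[BLP]{BLP} S. Bai, J. H. Lee and D. Pomerleano, \emph{Arithmetic geometry of quantum connections on Calabi--Yau $3$-folds}, arXiv:2601.01654.

\bibitem[Che]{Chen} K.-T. Chen, \emph{Iterated path integrals}, Bull. Amer. Math. Soc. 83 (1977), 831--879.

\bibitem[CIT]{CIT} T. Coates, H. Iritani and H.-H. Tseng, \emph{Wall-crossings in toric Gromov--Witten theory I: crepant examples}, Geom. Topol. 13 (2009), 2675--2744.

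\bibitem[DDMS]{DDMS} M. Deneufch\^atel, G. H. E. Duchamp, V. Hoang Ngoc Minh and A. I. Solomon, \emph{Independence of hyperlogarithms over function fields via algebraic combinatorics}, in Algebraic Informatics, Lecture Notes in Comput. Sci. 6742, Springer, 2011.

\bibitem[FP]{FP} J. Fine and D. Panov, \emph{The diversity of symplectic Calabi--Yau $6$-manifolds}, J. Topol. 6 (2013), 644--658.

\bibitem[GPS]{GPS} S. Ganatra, T. Perutz and N. Sheridan, \emph{Mirror symmetry: from categories to curve counts}, arXiv:1510.03839.

\bibitem[GS]{GS} S. Ganatra and N. Sheridan, \emph{The cyclic open--closed map and variations of Hodge structures}, arXiv preprint, November 2025.

\bibitem[IP]{IP} E.-N. Ionel and T. H. Parker, \emph{The Gopakumar--Vafa formula for symplectic manifolds}, Ann. of Math. 187 (2018), 1--64.

\bibitem[Kon]{Kon} M. Kontsevich, \emph{Homological algebra of mirror symmetry}, Proceedings of the ICM (Z\"urich, 1994), 120--139.

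\bibitem[KSV]{KSV} M. Kontsevich, A. Schwarz and V. Vologodsky, \emph{Integrality of instanton numbers and $p$-adic B-model}, Phys. Lett. B 637 (2006), 97--101.

\bibitem[Rez]{Rez} S. Rezchikov, \emph{Noncommutative Cartier formulae}, arXiv:2607.05360.

\bibitem[She]{Sh} N. Sheridan, \emph{Formulae in noncommutative Hodge theory}, J. Homotopy Relat. Struct. 15 (2020), 249--299.

\bibitem[SVW]{SVW} A. Schwarz, V. Vologodsky and J. Walcher, \emph{Framing the di-logarithm (over $\Z$)}, in String-Math 2012, Proc. Sympos. Pure Math. 90, Amer. Math. Soc., 2015.

\end{thebibliography}

\end{document}
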